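\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FC}{\mathcal{F}C_b^\infty}
\newcommand{\DL}{\mathcal{D}(L)}

\title{\bf Monotone parabolic systems and generalized Dirichlet forms:
a direct existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This note concerns the backward system
$$(\partial_t+L)u+f(\cdot,\cdot,u,A^{1/2}\nabla u)=0
\textrm{ on }[0,T]\times E,\qquad u_T=\phi,$$
on a Banach space $E$. The operator $L$ has measurable coefficients and may be
degenerate and non-sectorial, while $f$ is monotone in $u$ and Lipschitz in the
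gradient. We give a short, self-contained proof of R.-C.~Zhu's theorem on
existence, uniqueness and boundedness of the generalized solution, under the
original hypotheses. The solution is the limit of a single explicit
time-stepping scheme, and all estimates come from one inequality for the linear
equation. No fixed point theorem, smoothing of $f$, compactness or stochastic
calculus is used.
\end{abstract}

\noindent{\footnotesize{\bf Mathematics Subject Classification}: 31C25, 35R15,
35K58}

\noindent{\footnotesize{\bf Keywords}: quasi-linear parabolic systems,
generalized Dirichlet forms, Kolmogorov equations, monotone nonlinearities,
Euler approximations}

\section{Introduction}

Let $E$ be a separable real Banach space with a finite measure $\mu$. We look
for an $\R^l$-valued function $u$ satisfying
\begin{equation}\label{intro}
(\partial_t+L)u+f(\cdot,\cdot,u,Du)=0\textrm{ on }[0,T]\times E,
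\qquad u_T=\phi .
\end{equation}
Here $D=A^{1/2}\nabla$, and $L$ generates a semigroup $(P_t)$ on $L^2(\mu)$ and
corresponds to the form
$$\mathcal{E}(u,v)=\int\langle Du,Dv\rangle\,d\mu
+\int\langle A^{1/2}b,Du\rangle\,v\,d\mu .$$
The field $A^{1/2}b$ is only square integrable, so no sector condition is
available. The function $f(t,x,y,z)$ is Lipschitz in $z$. In $y$ it is
continuous and monotone, with no prescribed rate of growth.

Bally, Pardoux and Stoica \cite{BPS} solved such systems for symmetric operators
in finite dimensions, and Zhu \cite{Z1} removed the symmetry. The infinite
dimensional result is the main existence and uniqueness theorem of \cite{Z2},
Theorem 3.8 there. It says that for bounded $\phi$ and $f(\cdot,\cdot,0,0)$ the
system \eqref{intro} has exactly one generalized (equivalently, mild) solution,
and that this solution obeys an energy estimate and a uniform estimate. We
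reprove it in full as Theorem \ref{main}. The probabilistic part of \cite{Z2},
which requires further hypotheses, is not our subject.

The proof in \cite{Z2}, the only one we know in this generality, adapts the
method of Briand, Delyon, Hu, Pardoux and Stoica \cite{BDHPS} for backward
stochastic equations. It consists of four nested constructions: a contraction
for Lipschitz $f$, a mollification in $y$ with the gradient frozen, a second
contraction to restore the gradient, and a truncation of $y$, $z$ and the size
of $f$. The uniform estimate needs a separate development, which passes through
a weak formulation, the $L^1$ theory of $(P_t)$, a maximum principle for $L^1$
data, and pointwise semigroup relations for $|u|^2$ and $|u|$ (see
\cite[Appendix A, Proposition 2.8 and Lemma 3.7]{Z2}).

We replace the four constructions by one formula. With $t_k=kT/n$, let
\begin{equation}\label{introscheme}
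v^n_t=P_{T-t}\phi+\int_{t_k}^TP_{s-t}\,h(s,\cdot,v^n_s,Dv^n_s)\,ds,
\qquad t_{k-1}<t\le t_k,
\end{equation}
where $h$ is a fixed function which agrees with $f$ for $y$ in a ball. The
integral starts at $t_k$, so there is no equation to solve. To prove convergence
we use the quadratic form
$$Q(y,z,g)=2\langle y,g\rangle+|y|^2-|z|^2 .$$
For the linear equation with source $g$, one application of the chain rule shows
that $Q(u,Du,g)$ controls both the energy of $u$ and its distance from a ball.
The hypotheses on $f$ give pointwise upper bounds for $Q$, and the scheme
satisfies these bounds up to an error that vanishes in $L^1$. This yields the
convergence and both estimates, so the separate development of the uniform
estimate is not needed either.

Several ingredients are borrowed. Delaying a Volterra integral is Tonelli's
device \cite{T}. Obtaining existence for monotone coefficients from Euler
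approximations is the method of Alyushina \cite{Al} and Krylov \cite{K} for
finite dimensional It\^o equations, and it is the model for our argument.
Testing with a function that vanishes below a level is Stampacchia's truncation
method \cite{St}. Projecting the argument of the nonlinearity onto a convex set
and estimating the distance to that set is also a known technique; see Dier
\cite[Section 3]{D} for bounded elliptic forms. The approximation of linear data
and the exponential change of unknown are standard, and are used in
\cite{BPS,Z2} as well. Our contribution is the observation that an explicit
scheme, controlled by $Q$, deals with the gradient, the monotone term and the
uniform bound in a single limit.

Section 2 contains the setting and proves what we need about the linear
equation. Section 3 proves the theorem. No result of \cite{BPS,Z1,Z2} is used.

\section{The Linear Equation}

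We work in the setting of \cite{Z2}. Let $H$ be a separable real Hilbert space,
densely and continuously embedded in $E$, and let $\mu$ be a finite positive
Borel measure on $E$. The space $\FC$ consists of the functions
$\varphi(\ell_1,\dots,\ell_m)$ with $\varphi\in C_b^\infty(\R^m)$ and
$\ell_j\in E'$, and $\nabla$ is the $H$-gradient on it. Let $A$ be a measurable
field of bounded, symmetric, nonnegative operators on $H$, and let $b:E\to H$ be
measurable. Put $Du=A^{1/2}\nabla u$ for $u\in\FC$.

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Hilbert space
structures of $\R^l$, $H$ and $H^l$. For functions with values in any of these,
$L^2$ means $L^2(\mu)$, with inner product $(\cdot,\cdot)$ and norm
$\|\cdot\|_2$. The bounded elements of a function space $W$ form the space $bW$.
Fix $T>0$. The following three conditions are in force throughout.

\medskip
\noindent(A1) For $k\in H$ we have $\langle A(\cdot)k,k\rangle\in L^1(\mu)$, and
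the form $\mathcal{E}^A(u,v)=(Du,Dv)$ on $\FC$ is closable in $L^2$.

\medskip
Thus $D$ extends to a closed operator. Its domain $F$ is a Hilbert space with
norm $(\|u\|_2^2+\|Du\|_2^2)^{1/2}$, in which $\FC$ is dense. On $F^l$ the
operator $D$ acts componentwise.

\medskip
\noindent(A2) The field $\beta=A^{1/2}b$ is in $L^2$, and for some $\alpha\ge0$,
$$\int\langle\beta,D(u^2)\rangle\,d\mu\ge-\alpha\|u\|_2^2,
\qquad 0\le u\in\FC .$$

For $u\in F$ and $v\in bF$ put
$\mathcal{E}(u,v)=(Du,Dv)+\int\langle\beta,Du\rangle v\,d\mu$.

\medskip
\noindent(A3) $(P_t)$ is a positivity preserving $C_0$-semigroup on $L^2$ with
$\|P_tu\|_\infty\le C_T\|u\|_\infty$ for $t\le T$. Its generator $L$ satisfies
$b\DL\subset bF$ and $\mathcal{E}(u,v)=-(Lu,v)$ for $u,v\in b\DL$. Each element
of $bF$ is the limit in $F$ of a uniformly bounded sequence from $\DL$.

\medskip
For functions on $[0,T]\times E$ we take jointly measurable versions. We denote
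by $\|\cdot\|_1$ the norm of $L^1(dt\times d\mu)$ and by $\|\cdot\|_{p,2}$ that
of $L^p(0,T;L^2)$, with $\|u\|_{\infty,2}=\sup_t\|u_t\|_2$. Solutions will lie
in the Banach space
$$\hat F=C([0,T];L^2)\cap L^2(0,T;F),\qquad
\|u\|_T^2=\|u\|_{\infty,2}^2+\|Du\|_{2,2}^2 ,$$
or in $\hat F^l$. We also use $\|\cdot\|_T$ for functions which are only
piecewise continuous in time.

\subsection{An Inequality for the Generator}

\begin{lemma}\label{static}
Let $\psi\in C^\infty(\R)$ be convex, and nonnegative on $[0,\infty)$. Then for
$w\in(b\DL)^l$,
\begin{equation}\label{gen}
2\big(Lw,\psi'(|w|^2)w\big)+2\int\psi'(|w|^2)|Dw|^2\,d\mu
\le\alpha\int\psi(|w|^2)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
We first check that for $\Phi\in C^\infty(\R^l)$,
\begin{equation}\label{chain}
\Phi(w)\in bF,\qquad D\Phi(w)=\sum_i\partial_i\Phi(w)Dw^i,
\end{equation}
and that, if $\Phi\ge0$,
\begin{equation}\label{drift}
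\int\langle\beta,D\Phi(w)\rangle\,d\mu\ge-\alpha\int\Phi(w)\,d\mu .
\end{equation}
Since $w$ is bounded, we may take $\Phi$ with compact support. Choose
$w_n\in(\FC)^l$ converging to $w$ in $F^l$ and a.e. For $w_n$, \eqref{chain} is
the ordinary chain rule, and \eqref{drift} follows by applying (A2) to
$(\Phi(w_n)+\delta)^{1/2}$ and letting $\delta\downarrow0$. Both statements pass
to the limit, because $D$ is closed and $\Phi(w_n)\to\Phi(w)$,
$\partial_i\Phi(w_n)Dw_n^i\to\partial_i\Phi(w)Dw^i$ in $L^2$.

Next, $-(Lw^i,v)=\mathcal{E}(w^i,v)$ for every $v\in bF$. Indeed, approximate
$v$ as in (A3) and use dominated convergence along a subsequence, noting that
$\langle\beta,Dw^i\rangle\in L^1(\mu)$. Take $v=2\psi'(|w|^2)w^i$ and sum over
$i$. By \eqref{chain},
$$-2\big(Lw,\psi'(|w|^2)w\big)
=\int\Big(2\psi'(|w|^2)|Dw|^2+\psi''(|w|^2)\big|D|w|^2\big|^2
+\langle\beta,D\psi(|w|^2)\rangle\Big)d\mu .$$
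Now use $\psi''\ge0$ and \eqref{drift}.
\end{proof}

\subsection{Solution of the Linear Equation}

For $\R^l$-valued data $\phi\in L^2$ and $g\in L^1(0,T;L^2)$, consider
\begin{equation}\label{lin}
(\partial_t+L)u+g=0,\qquad u_T=\phi .
\end{equation}

\begin{definition}[strong and generalized solutions]
A \emph{strong solution} of \eqref{lin} is a function
$u\in\hat F^l\cap L^1(0,T;\DL^l)$ which is $L^2$-differentiable on $[0,T]$, has
$\partial_tu\in L^1(0,T;L^2)$, and satisfies \eqref{lin} in $L^2$. A
\emph{generalized solution} is a $\|\cdot\|_T$-limit of strong solutions whose
data converge to $(\phi,g)$ in $L^2\times L^1(0,T;L^2)$.
\end{definition}

Define
$$U(\phi,g)_t=P_{T-t}\phi+\int_t^TP_{s-t}g_s\,ds,\qquad
Q(y,z,g)=2\langle y,g\rangle+|y|^2-|z|^2 .$$
For a triple $\xi=(y,z,g)$ of functions on $[0,T]\times E$, with values in
$\R^l\times H^l\times\R^l$, put
$\|\xi\|=\|y\|_{\infty,2}+\|z\|_{2,2}+\|g\|_{1,2}$. Since
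$$Q(\xi)-Q(\xi')=2\langle y-y',g\rangle+2\langle y',g-g'\rangle
+\langle y-y',y+y'\rangle-\langle z-z',z+z'\rangle,$$
H\"older's inequality gives
\begin{equation}\label{Qcont}
\|Q(\xi)-Q(\xi')\|_1\le(3+T)\,\|\xi-\xi'\|\,(\|\xi\|+\|\xi'\|).
\end{equation}

\begin{proposition}\label{linear}
The function $u=U(\phi,g)$ belongs to $\hat F^l$ and is the unique generalized
solution of \eqref{lin}. For a constant $M_0$ independent of the data,
\begin{equation}\label{bound}
\|u\|_T\le M_0(\|\phi\|_2+\|g\|_{1,2}).
\end{equation}
Moreover, with $q=Q(u,Du,g)$ and any $R\ge0$,
\begin{gather}
\|u\|_T^2\le2e^{\alpha T}\big(\|\phi\|_2^2+\|q^+\|_1\big),\label{energy}\\
\sup_t\int(|u_t|^2-R^2)^+d\mu\le e^{\alpha T}
\Big(\int(|\phi|^2-R^2)^+d\mu+\|(q-R^2)^+\|_1\Big).\label{level}
\end{gather}
\end{proposition}

\begin{proof}
Call the data regular if $\phi\in(b\DL)^l$ and $g_t$ is a finite sum
$\sum_ja_j(t)\gamma_j$ with $a_j\in C[0,T]$ and $\gamma_j\in(b\DL)^l$. Regular
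data are dense, because for bounded $\gamma$ the averages
$t^{-1}\int_0^tP_s\gamma\,ds$ lie in $b\DL$ and tend to $\gamma$ in $L^2$ as
$t\downarrow0$.

Let the data be regular. Then $u$ is bounded by (A3). Differentiating under the
integral shows that $u\in C^1([0,T];L^2)\cap C([0,T];\DL^l)$ and that
\eqref{lin} holds. By \eqref{gen} with $\psi(r)=r$ and $w=u_t-u_s$, the function
$u$ is continuous in $F^l$. Hence it is a strong solution.

For $\psi$ as in Lemma \ref{static} let $m(t)=\int\psi(|u_t|^2)\,d\mu$. As $u$
is bounded and $C^1$ in $L^2$, Taylor's formula shows that $m$ is $C^1$, with
$-m'(t)=2(Lu_t+g_t,\psi'(|u_t|^2)u_t)$. So \eqref{gen} gives
\begin{equation}\label{master}
-\frac{d}{dt}\big(e^{\alpha t}m(t)\big)\le e^{\alpha t}
\int\psi'(|u_t|^2)\big(q_t-|u_t|^2-|Du_t|^2\big)\,d\mu .
\end{equation}
Taking $\psi(r)=r$ and integrating, we find
$$\|u_t\|_2^2+\int_t^T\|Du_s\|_2^2\,ds
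\le e^{\alpha T}\big(\|\phi\|_2^2+\|q^+\|_1\big),$$
which implies \eqref{energy}. Next let $\psi$ be the convolution of $(r-R^2)^+$
with a smooth probability density supported in $[0,\delta]$. Then
$0\le\psi'\le1_{(R^2,\infty)}$, so the integrand in \eqref{master} is at most
$(q_t-R^2)^+$. Integrating and letting $\delta\downarrow0$ gives \eqref{level}.
Finally, \eqref{bound} follows from \eqref{energy}, since
$$\|q^+\|_1\le2\|u\|_{\infty,2}\|g\|_{1,2}+T\|u\|_{\infty,2}^2,\qquad
\|u\|_{\infty,2}\le\sup_{t\le T}\|P_t\|_{L^2\to L^2}
\,(\|\phi\|_2+\|g\|_{1,2}).$$

Now approximate arbitrary data by regular data. By linearity and \eqref{bound},
the corresponding strong solutions converge in $\hat F^l$, and their limit is
$U(\phi,g)$. So this function is a generalized solution. The three estimates
pass to the limit, the last two by \eqref{Qcont}.

[Uniqueness] By \eqref{bound} it suffices to show that any strong solution $u$
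equals $U(\phi,g)$. For $\gamma\in\mathcal{D}(L^*)^l$, the function
$s\mapsto(u_s,P_{s-t}^*\gamma)$ is differentiable on $[t,T]$, and its derivative
equals $-(P_{s-t}g_s,\gamma)$ a.e. An everywhere differentiable function with
integrable derivative is the integral of its derivative
\cite[Theorem 7.21]{Ru}. Hence $(u_t,\gamma)=(U(\phi,g)_t,\gamma)$ for a dense
set of $\gamma$.
\end{proof}

By translation in time, the proposition applies on every subinterval of $[0,T]$,
with the same constant $M_0$.

\section{The Non-linear Equation}

Let $f:[0,T]\times E\times\R^l\times H^l\to\R^l$ be measurable. We usually omit
the arguments $(t,x)$, so that the system reads
\begin{equation}\label{nonlin}
(\partial_t+L)u+f(u,Du)=0,\qquad u_T=\phi .
\end{equation}

\begin{definition}[generalized and mild solutions]
Let $u\in\hat F^l$ be such that $g=f(u,Du)$ belongs to $L^1(0,T;L^2)$. Then $u$
is a \emph{generalized solution} of \eqref{nonlin} if it is a generalized
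solution of \eqref{lin} with this $g$. It is a \emph{mild solution} if
$u=U(\phi,g)$.
\end{definition}

These are the notions of \cite[Definitions 3.1 and 3.2]{Z2}. They coincide by
Proposition \ref{linear}, and we simply speak of solutions. A solution is not
required to be bounded.

\subsection{The Monotonicity Conditions}

Put $f^0=f(0,0)$ and $f^{\prime,r}=\sup_{|y|\le r}|f(y,0)-f^0|$. The hypotheses
on the data are as follows, the first three holding for all values of the
arguments.

\medskip
\noindent(H1) $|f(y,z)-f(y,z')|\le C|z-z'|$ for a constant $C$.

\smallskip
\noindent(H2) $\langle y-y',f(t,x,y,z)-f(t,x,y',z)\rangle\le\kappa_t|y-y'|^2$
for a function $\kappa\in L^1(0,T)$.

\smallskip
\noindent(H3) The map $y\mapsto f(t,x,y,z)$ is continuous.

\smallskip
\noindent(H4) $f^{\prime,r}\in L^1(0,T;L^2)$ for every $r>0$.

\smallskip
\noindent(H5) $\|\phi\|_\infty$ and $\|f^0\|_\infty$ are finite.

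\medskip
Set
$$\lambda=1+C^2/2,\qquad\theta(t)=\int_0^t(\kappa_s^++\lambda)\,ds .$$

\begin{lemma}\label{gauge}
Let $\tilde\phi=e^{\theta(T)}\phi$ and
$\tilde f(y,z)=e^{\theta}f(e^{-\theta}y,e^{-\theta}z)-\theta'y$. If $(\phi,f)$
satisfies {\rm(H1)--(H5)}, then so does $(\tilde\phi,\tilde f)$, with the same
$C$ and with $\kappa\equiv-\lambda$. A function $u$ is a solution for $(\phi,f)$
if and only if $e^\theta u$ is a solution for $(\tilde\phi,\tilde f)$.
\end{lemma}

\begin{proof}
The first claim follows by substitution. For (H4), note that
$\tilde f^{\prime,r}\le e^{\theta(T)}f^{\prime,r}+r\theta'$ and that $\mu$ is
finite. If $u=U(\phi,g)$, then $P_{s-t}u_s=u_t-\int_t^sP_{r-t}g_r\,dr$ for
$s\in[t,T]$. The product rule for the absolutely continuous function
$s\mapsto e^{\theta(s)}P_{s-t}u_s$ therefore gives
$$e^\theta u=U\big(\tilde\phi,\,e^\theta(g-\theta'u)\big).$$
This proves one implication. The same identity with $-\theta$ proves the other.
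\end{proof}

The next lemma expresses the hypotheses in terms of $Q$. For $R>0$ let $\pi$ be
the nearest point projection of $\R^l$ onto the ball $\{|y|\le R\}$, which is
$1$-Lipschitz, and put
$$h(y,z)=f(\pi y,z)-\lambda(y-\pi y),\qquad
G=|f^0|+f^{\prime,R}\in L^1(0,T;L^2).$$

\begin{lemma}
Assume {\rm(H1)--(H5)} with $\kappa\equiv-\lambda$. Then
\begin{gather}
Q\big(y-y',\,z-z',\,f(y,z)-f(y',z')\big)\le0,\label{mono}\\
Q\big(y,z,h(y,z)\big)\le|f^0|^2,\label{coer}\\
|h(y,z)|\le G+\lambda|y|+C|z|.\label{growth}
\end{gather}
\end{lemma}

\begin{proof}
By (H1) and (H2),
$$\langle y-y',f(y,z)-f(y',z')\rangle\le-\lambda|y-y'|^2+C|y-y'||z-z'|.$$
Since $2\lambda=2+C^2$, this gives \eqref{mono}. Applied to the points
$(\pi y,z)$ and $(0,0)$, it also gives
$$\langle\pi y,f(\pi y,z)+\lambda\pi y\rangle\le|\pi y|\,(|f^0|+C|z|).$$
Now $f(\pi y,z)+\lambda\pi y=h(y,z)+\lambda y$, and $y$ is a positive multiple
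of $\pi y$. Hence $\langle y,h(y,z)\rangle\le-\lambda|y|^2+|y|(|f^0|+C|z|)$,
that is,
$$Q(y,z,h(y,z))\le|f^0|^2-(|y|-|f^0|)^2-(|z|-C|y|)^2 .$$
Finally, \eqref{growth} follows from $|f(\pi y,z)|\le G+C|z|$ and
$|y-\pi y|\le|y|$.
\end{proof}

\subsection{Solution of the Non-linear Equation}

\begin{theorem}[{\cite[Theorem 3.8]{Z2}}]\label{main}
Under {\rm(A1)--(A3)} and {\rm(H1)--(H5)}, the system \eqref{nonlin} has exactly
one generalized solution $u$, and
$$\|u\|_T^2\le K_1\Big(\|\phi\|_2^2+\int_0^T\|f^0_t\|_2^2\,dt\Big),\qquad
\|u\|_\infty\le K_2\max\{\|\phi\|_\infty,\|f^0\|_\infty\},$$
where $K_2=e^{\theta(T)}$ and $K_1=2e^{\alpha T}K_2^2$.
\end{theorem}

\begin{proof}
We have $1\le e^\theta\le K_2$ and $\tilde f^0=e^\theta f^0$. So by Lemma
\ref{gauge} it suffices to treat the case $\kappa\equiv-\lambda$, and to prove
the estimates in that case with the constants $2e^{\alpha T}$ and $1$.

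\medskip
[Uniqueness] For two solutions $u,v$ we have $u-v=U(0,f(u,Du)-f(v,Dv))$. Then
\eqref{energy} and \eqref{mono} give $\|u-v\|_T=0$.

\medskip
[Existence] Let $R=\max\{\|\phi\|_\infty,\|f^0\|_\infty\}$. If $R=0$, then $u=0$
is a solution. Otherwise define $\pi$, $h$ and $G$ with this $R$. Below, $M$
denotes constants which may depend on the data but not on $n$.

\medskip
\textbf{Step 1. The scheme.} Let $t_k=kT/n$, $I_1=[0,t_1]$, and
$I_k=(t_{k-1},t_k]$ for $2\le k\le n$. For $k=n,n-1,\dots,1$ in turn, define
$$v^n_t=P_{T-t}\phi+\int_{t_k}^TP_{s-t}g^n_s\,ds,\qquad
g^n_t=h(t,\cdot,v^n_t,Dv^n_t),\qquad t\in I_k .$$
Each stage is well defined. Indeed, on $I_k$ we have
$v^n_t=P_{t_k-t}v^n_{t_k}$, so $v^n\in L^2(I_k;F^l)$ by Proposition
\ref{linear}, and then $g^n\in L^1(I_k;L^2)$ by \eqref{growth}. In particular
$N_n=1+\|v^n\|_T$ is finite. Put
$$u^n=U(\phi,g^n),\qquad\xi^n=(u^n,Du^n,g^n).$$
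By \eqref{growth} and \eqref{bound}, $\|\xi^n\|\le MN_n$.

On $I_k$ we have $u^n_t-v^n_t=\int_t^{t_k}P_{s-t}g^n_s\,ds$. Apply \eqref{bound}
on each $I_k$, and then \eqref{growth} and the Cauchy--Schwarz inequality:
$$\|u^n-v^n\|_T^2\le M_0^2\sum_k\Big(\int_{I_k}\|g^n_s\|_2\,ds\Big)^2
\le M\Big(\|G\|_{1,2}\max_k\int_{I_k}\|G_s\|_2\,ds
+\frac1n\|v^n\|_T^2\Big).$$
The maximum tends to zero because $s\mapsto\|G_s\|_2$ is integrable. Thus there
are numbers $\varepsilon_n\to0$ with
\begin{equation}\label{consistent}
\|u^n-v^n\|_T\le\varepsilon_nN_n .
\end{equation}

\textbf{Step 2. The two estimates.} By \eqref{coer},
$Q(v^n,Dv^n,g^n)\le|f^0|^2$. Hence \eqref{Qcont} and \eqref{consistent} give
$$Q(\xi^n)\le|f^0|^2+r^n,\qquad\textrm{where } r^n\ge0,\quad
\|r^n\|_1\le M\varepsilon_nN_n^2 .$$
Insert this into \eqref{energy} and \eqref{level}. Since $|\phi|\le R$,
$|f^0|\le R$ and $|y-\pi y|^2\le(|y|^2-R^2)^+$, we obtain
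\begin{gather}
\|u^n\|_T^2\le2e^{\alpha T}\big(\|\phi\|_2^2+\|f^0\|_{2,2}^2\big)
+M\varepsilon_nN_n^2,\label{est1}\\
\|u^n-\pi u^n\|_{\infty,2}^2\le M\varepsilon_nN_n^2 .\label{est2}
\end{gather}
By \eqref{consistent} and \eqref{est1},
$N_n^2\le M+M(\varepsilon_n+\varepsilon_n^2)N_n^2$. So $(N_n)$ is bounded, and
therefore so is $(\|\xi^n\|)$. The right sides of \eqref{consistent} and
\eqref{est2} now tend to zero. As $\pi$ is $1$-Lipschitz, it follows that
\begin{equation}\label{close}
\|u^n-v^n\|_T\to0,\qquad\|u^n-\pi v^n\|_{\infty,2}\to0 .
\end{equation}

\textbf{Step 3. Convergence.} Let $\eta^n=(\pi v^n,Dv^n,f(\pi v^n,Dv^n))$. Then
$$\xi^n-\eta^n=\big(u^n-\pi v^n,\ D(u^n-v^n),\ -\lambda(v^n-\pi v^n)\big),$$
so $\|\xi^n-\eta^n\|\to0$ by \eqref{close}. By \eqref{mono},
$Q(\eta^n-\eta^m)\le0$. Applying \eqref{energy} to $u^n-u^m=U(0,g^n-g^m)$, and
then \eqref{Qcont}, we find
$$\|u^n-u^m\|_T^2\le2e^{\alpha T}
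\big\|Q(\xi^n-\xi^m)-Q(\eta^n-\eta^m)\big\|_1\longrightarrow0
\qquad(n,m\to\infty).$$
Thus $u^n$ converges in $\hat F^l$ to some $u$. By \eqref{est1} and
\eqref{est2},
$$\|u\|_T^2\le2e^{\alpha T}\big(\|\phi\|_2^2+\|f^0\|_{2,2}^2\big),\qquad
|u_t|\le R\ \ \mu\textrm{-a.e. for every }t .$$
These are the required estimates.

It remains to see that $u$ is a solution. By \eqref{close}, $Dv^n\to Du$ in
$L^2(0,T;L^2)$, and $\pi v^n\to u$ a.e.\ along a subsequence. By (H1),
$$|f(\pi v^n,Dv^n)-f(u,Du)|\le C|Dv^n-Du|+|f(\pi v^n,Du)-f(u,Du)| .$$
Both $|f(\pi v^n,Du)|$ and $|f(u,Du)|$ are at most
$G+C|Du|\in L^1(0,T;L^2)$. So by (H3) and dominated convergence, first in $x$
and then in $t$, the right side tends to zero in $L^1(0,T;L^2)$ along the
subsequence. Since $\|\xi^n-\eta^n\|\to0$, also $g^n\to f(u,Du)$ in
$L^1(0,T;L^2)$ along it. Passing to the limit in $u^n=U(\phi,g^n)$ by
\eqref{bound}, we conclude that $u=U(\phi,f(u,Du))$.
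\end{proof}

\begin{remark}
As in \cite{Z2}, the constants $K_1,K_2$ do not depend on $u$ or $\phi$, and
depend on $f$ only through the quantities fixed in (H1) and (H2). In \cite{Z2}
the space $H^l$ carries the equivalent norm $\sum_i|z^i|$. If (H1) is stated in
that norm, replace $C$ by $\sqrt l\,C$ throughout.
\end{remark}

\end{document}
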